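\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solving random jigsaw puzzles]{Solving random jigsaw puzzles in polynomial time below the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 68Q87, 05B45}

\begin{abstract}
We consider the random jigsaw puzzles of Mossel and Ross, in which each jig of an $n\times n$ puzzle is given one of $q$ shapes at random. The solution becomes essentially unique when $q$ is of order $n$, and for $q\geq n^{1+\varepsilon}$ Bordenave, Feige and Mossel showed how to find it in time $n^{O(1/\varepsilon)}$. We show that the puzzle can also be solved efficiently on the other side of the threshold. For $2\leq q\leq n^{1-\varepsilon}$, a randomized algorithm assembles all the pieces in time $n^{O(1/\varepsilon)}$ with high probability, and it succeeds in quasi-polynomial time up to $q=n/(\ln n)^C$. The algorithm can realize any boundary that is not ruled out by counting jigs, and it does not need a planted solution. In particular, in this range, $n^2$ independently colored squares form a solvable edge-matching puzzle with high probability.
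\end{abstract}
\maketitle

\section{Introduction}

In this paper, a \emph{jigsaw puzzle} is a box of $n^2$ unit squares, called \emph{pieces}. Each side of a piece carries one of $q$ \emph{types} of jig, and an involution $a\mapsto\bar a$ of $[q]=\{1,\dots,q\}$ specifies which types are \emph{complementary}. A placement of pieces in the square grid, with rotations allowed but not reflections, is \emph{feasible} if touching sides always have complementary types. A \emph{solution} is a feasible placement of all the pieces in an $n\times n$ square. When the involution is the identity, the types are called colors and the puzzle is an \emph{edge-matching puzzle}.

Mossel and Ross \cite{MR} proposed a random model, which we use in the form studied by Martinsson \cite{M}. A \emph{random jigsaw puzzle} is obtained by cutting an $n\times n$ square into pieces, choosing the jig along each of the $2n(n+1)$ unit edges independently and uniformly, and shuffling. The original placement is the \emph{planted} solution. We also consider the model of \emph{independent pieces}, in which all $4n^2$ sides get independent uniform types and nothing is planted.

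Mossel and Ross asked when a random puzzle can be recovered uniquely, and how this can be done efficiently. Uniqueness for $q\geq n^{1+\varepsilon}$ was proved by Bordenave, Feige and Mossel \cite{BFM} and by Nenadov, Pfister and Steger \cite{NPS}. Martinsson \cite{M} and, for pieces that cannot be rotated, Balister, Bollob\'as and Narayanan \cite{BBN} showed that the threshold is linear in $n$. By \cite{M}, with high probability all solutions display the same pattern of jigs, up to a global rotation, when $q\geq(2+\varepsilon)n$, and this fails when $2\leq q\leq \frac{2}{\sqrt e}n$.

Less is known about algorithms. Deciding whether a puzzle has a solution is NP-complete \cite{DD}. Above the threshold, for $q\geq n^{1+\varepsilon}$, the algorithm of \cite{BFM} finds the planted solution in time $n^{O(1/\varepsilon)}$. It is stated for oriented pieces, and the extension to rotations is discussed at the end of that paper. Below the threshold the planted solution cannot be identified, and the task is to find any solution. Random instances have been studied experimentally as hard benchmarks for constraint solvers \cite{ABFM}. Edmonds, Edmonds and Mertz \cite{EEM} analyzed backtracking in a related model, and found that it takes exponential time just past the point where solutions become plentiful. We are not aware of any efficient algorithm for this side of the threshold when $q$ grows like a power of $n$.

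The difficulty lies in using every piece. If the square is filled row by row, each new piece must match two neighbors, so one expects to get stuck with about $q^2$ pieces still in the box. Undoing a few moves does not help, as for $q$ close to $n$ a small hole can typically be refilled only with the pieces that were taken out of it. Nor is the existence of other solutions of any direct use, since the proofs in \cite{M,BBN} compare the number of boxes with the number of patterns and do not construct anything.

Our main result is that the puzzle can nevertheless be solved efficiently almost all the way up to the threshold. Call a box \emph{balanced} if its $4n^2$ sides contain $2n(n-1)$ disjoint complementary pairs. A \emph{frame} is an assignment of types to the $4n$ unit edges on the boundary of the square. It is \emph{admissible} if it lists, in some order, the $4n$ sides left over by such a choice of pairs. Clearly a solvable box is balanced, and the frame of any solution is admissible.

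\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with running time
\[
n^{O(\ln n/\ln(n/q))}
\]
such that, for $2\leq q\leq n/(\ln n)^C$ and any involution, the following hold with high probability as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Given a random jigsaw puzzle, the algorithm finds a solution.
\item Given $n^2$ independent pieces, the algorithm finds a solution unless the box is unbalanced. For edge-matching puzzles this exception never occurs.
\item In either model, if the algorithm is also given an admissible frame, which may depend arbitrarily on the box, then it finds a solution with this frame.
\end{enumerate}
In particular, the running time is $n^{O(1/\varepsilon)}$ for $q\leq n^{1-\varepsilon}$.
\end{theorem}

Together with \cite{BFM}, this shows that random puzzles with $q=\lceil n^{\alpha}\rceil$ can be solved in polynomial time for every fixed $\alpha>0$ other than $\alpha=1$. Parts $(ii)$ and $(iii)$ appear to be new even as existence statements. As computed in \cite{M}, the expected number of solutions for independent pieces is $4^{n^2}(n^2)!\,q^{-2n(n-1)}$, which tends to $0$ for $q\geq(\frac{2}{\sqrt e}+\varepsilon)n$. So part $(ii)$ determines the threshold for solvability of an edge-matching puzzle with independent pieces up to a polylogarithmic factor.

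The running time has a simple heuristic explanation. Put $\lambda=n^2/q^2$. A $k\times k$ hole with a prescribed boundary has about $\lambda^{k^2}q^{-2k}$ fillings by unrotated pieces. Holes therefore become fillable when $k$ is of order $\ln q/\ln\lambda$, and a filling can then be found by exhaustive search in time about $\lambda^{k^2}$. It seems likely that the exponent must grow as $q$ approaches $n$, but we prove no lower bound. We also leave open the range $n/(\ln n)^C<q\leq\frac{2}{\sqrt e}n$, and we do not treat pieces that cannot be rotated.

The proof uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We set aside a small random reserve, and build a structure that can take in whatever part of the reserve ends up unused. Such a structure is an omni-absorber in the terminology of Delcourt and Postle \cite{DP}, whose overall scheme we follow. The construction itself is specific to puzzles. Since small rearrangements are unavailable, our absorber works by moving large rigid blocks. Since a given pair of types occurs at the corners of only $O(\lambda)$ pieces, few blocks can have the same boundary, so the absorber has to consist of many small parts that exchange pieces through a network. Three further ideas are adapted from elsewhere. The condition we use to fill many holes at once is modeled on that of Haxell \cite{H}. The choice of rotations in Section \ref{sec:pack} plays the role of regularity boosting in \cite{GKLO}. The packing process in that section has an invariant product measure, in analogy with the Burke property of stationary growth models \cite{S}.

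The paper is organized as follows. Section \ref{sec:reduce} deduces parts $(i)$ and $(ii)$ from part $(iii)$. Section \ref{sec:prelim} fixes the parameters and shows how to fill holes. Section \ref{sec:absorb} builds the absorber, and Section \ref{sec:pack} assembles almost all other pieces into large squares. The proof of part $(iii)$ is completed in Section \ref{sec:final}.

\section{Proof of Theorem \ref{thm:main}, $(iii)$ implies $(i)$ and $(ii)$}\label{sec:reduce}

Remove complementary pairs of sides greedily until only $4n$ sides remain. If the box is balanced this succeeds, and the remaining sides, in any order, form an admissible frame to which $(iii)$ applies. A random jigsaw puzzle is balanced because it has a solution. In an edge-matching puzzle, any $q+1$ sides contain two of the same color, so the box is balanced whenever $q\leq 4n$. \qed

\begin{remark}
In part $(iii)$ we may choose an admissible frame that belongs to no solution, whenever there is one. It follows that, with high probability, \emph{every} admissible frame belongs to a solution. For instance, suppose that a random puzzle is given straight outer edges, as commercial puzzles are. Applying the theorem to its interior shows that, with high probability, every correct assembly of the border pieces can be completed.
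\end{remark}

\section{Preliminaries for proof of Theorem \ref{thm:main}, part $(iii)$}\label{sec:prelim}

We use the following parameters throughout:
\[
N=n^2,\qquad \lambda=\frac{N}{q^2},\qquad \theta=\lfloor\lambda^{1/30}\rfloor,\qquad k=\Big\lceil\frac{8\ln n}{\ln\theta}\Big\rceil,\qquad K=\theta^5.
\]
Thus $q^{2/k}\leq\theta^{1/4}$, $n=q\sqrt\lambda\geq\theta^{15}$ and $3\leq k=O(\ln n/\ln(n/q))$. We aim for running time $n^{O(k)}$, and stop the algorithm if it exceeds this. The notation $\tO$ hides a power of $\ln n$ whose exponent is absolute and does not depend on $C$. In particular $k=\tO(1)$. We take $C$ so large that each of the finitely many factors $\tO(1)$ below is $o(\theta^{1/100})$.

By \emph{Chernoff's bound} we mean the following. If $Z$ is a sum of independent random variables with values in $[0,b]$, and $m\geq\max(\E Z,b\ln^2 n)$, then $|Z-\E Z|\leq\sqrt{bm}\ln n\leq m$ with probability $1-n^{-\omega(1)}$. This allows union bounds over polynomially many events, which we take without comment.

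A piece is written $p=(p_0,p_1,p_2,p_3)$, listing its right, top, left and bottom types. Its \emph{corners} are the ordered pairs $\kappa_j(p)=(p_j,p_{j+1})$, $j\in\Z_4$. The algorithm starts by shuffling the pieces and rotating each one uniformly at random, so the way the input is presented is irrelevant. In both models the pieces split into two classes, \emph{black} and \emph{white}, each of size at least $N/3$, such that the pieces within a class are independent and uniform on $[q]^4$. For a planted puzzle, take the two colors of a chessboard. The classes are used only in the analysis, and we assume nothing about the dependence between them.

Next, each piece is put independently into one of five \emph{pools} $P_0,\dots,P_4$. The probability of $P_i$ is $\mu_i/\lambda$, where
\[
\mu_0=\lambda\theta^{-3},\qquad \mu_1=\lambda\theta^{-2},\qquad \mu_2=\lambda\theta^{-1},\qquad \mu_3=\mu_4=(\tfrac12-o(1))\lambda.
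\]
The pool $P_0$ is the \emph{reserve}. Chernoff's bound, applied to each class, shows that with high probability
\begin{equation}\label{eq:regular}
\#\{p\in P_i:\kappa_j(p)=(a,b)\}=\mu_i+\tO(\sqrt\lambda)\qquad\text{for all }i,j,a,b.
\end{equation}

Let $\Lambda$ be the abelian group with generators $\chi(a)$, $a\in[q]$, and relations $\chi(a)+\chi(\bar a)=0$. It is a direct sum with one copy of $\Z$ for each pair of distinct complementary types, and one copy of $\Z_2$ for each type with $a=\bar a$. The \emph{charge} of a collection of sides is the sum of $\chi$ over their types, and the charge $\chi(X)$ of a set $X$ of pieces is that of all their sides. A collection of sides has charge zero if and only if it splits into complementary pairs. Hence the pieces in a feasible placement have the same charge as its exposed sides, and an admissible frame has the same charge as the box.

A multigraph is \emph{$\alpha$-expanding} if every vertex set $S$ is joined to its complement by at least $\alpha\min(|S|,|S^c|)$ edges.

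\begin{lemma}\label{lemma:flow}
Let the vertices of an $\alpha$-expanding multigraph have real demands that sum to zero and are at most $\alpha c$ in absolute value. Then the demands can be met by a flow that sends at most $c$ along each edge. If $c$ and the demands are integers, the flow can be taken integral.
\end{lemma}
\begin{proof}
The total demand of any set $S$ is at most $\alpha c\min(|S|,|S^c|)$ in absolute value, which is at most the capacity of its cut. Apply the max-flow min-cut theorem.
\end{proof}

In the hypercube $\{0,1\}^d$, the \emph{canonical path} from $x$ to $y$ corrects the coordinates from left to right. Each edge lies on exactly $2^d$ canonical paths. Since $2|S||S^c|$ of these paths join $S$ and $S^c$, the hypercube is $1$-expanding.

We now turn to filling holes. A \emph{brick} is a rectangle whose side lengths lie in $[k,2k]$. A \emph{request} is a brick with a type prescribed on each unit edge of its boundary, and a \emph{filling} is a feasible placement of distinct pieces on the whole brick that displays these types. A family of requests, possibly with repetitions, has \emph{load at most $L$} if each type is prescribed at most $Lq$ times, and each ordered pair of types occurs at most $L$ times at a corner of a request. Such a family has at most $Lq^2$ members.

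\begin{lemma}\label{lemma:fill}
Let $i\in\{0,1,2\}$. With high probability, every family of requests of load at most $L=\mu_i\theta^{-1/2}$ has pairwise disjoint fillings by pieces from $P_i$, and these can be found in time $n^{O(k)}$.
\end{lemma}

Since the lemma holds for all families at once, it applies to requests that depend on the box.

\begin{proof}
Assign to each piece of $P_i$, independently and uniformly, a brick shape, a cell of that shape, and one of $\lceil\log_2N\rceil+1$ rounds. We treat each shape separately. In each round we go through the unfilled requests, and search for a filling in which every cell holds an unused, unrotated piece assigned to that shape, cell and round. If the cells are filled row by row, the left and bottom types of the next piece are always determined. By \eqref{eq:regular} there are $O(\lambda)$ choices per cell, so an exhaustive search takes time $O(\lambda)^{4k^2}=n^{O(k)}$.

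It suffices to show that each round fills at least half of the remaining requests. For the analysis, give every piece an independent uniform \emph{tag} in $[2N]$. If a round leaves $u$ requests unfilled and fills fewer than $u$, then it has used at most $4k^2u$ tags. So it is enough to prove that the following holds with high probability for every shape and round.
\begin{itemize}
\item[$(*)$] For every family $\mathcal F$ of $u\geq1$ requests of this shape with load at most $L$, and every set of at most $4k^2u$ forbidden tags, some member of $\mathcal F$ has a filling that avoids the forbidden tags.
\end{itemize}

With high probability, every combination of shape, cell and round receives at least $m$ black pieces, for some $m\geq\mu_iq^2/(\ln n)^{O(1)}$. Condition on the assignments, which do not depend on the types. In each combination, keep only a Poisson number of these pieces, with mean $m/2$. With high probability none of these numbers exceeds $m$. We may therefore assume that each triple consisting of a cell, an element of $[q]^4$ and a tag is \emph{present} independently with probability
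\[
\beta=1-\exp\big(-m/(4Nq^4)\big)\geq m/(8Nq^4).
\]
Put $\nu=\beta Nq^2$, so that $\nu\geq\mu_i/(\ln n)^{O(1)}$.

Fix $\mathcal F$ and the forbidden tags. As $4k^2u\leq4k^2Lq^2\leq N$, we can fix $N$ tags that are not forbidden. A \emph{candidate} is a member of $\mathcal F$ together with one triple for each cell, using only these tags, such that the types form a filling. Let $Z$ count the candidates whose triples are all present. If the shape has $c$ cells and $I$ interior edges, then $\E Z=u\xi$, where $\xi=q^I(\beta N)^c$. Janson's inequality \cite[Theorem 2.14]{JLR}, in which repeated sets are allowed, gives
\[
\mathbb P(Z=0)\leq\exp\big(-(\E Z)^2/(2\Delta)\big).
\]
Here $\Delta$ is the expected number of ordered pairs of present candidates, equal or not, that share a triple.

For a non-empty set $A$ of cells, let $I(A)$ be the number of interior edges that touch $A$. Let $u_A$ be the largest number of members of $\mathcal F$ that agree on all boundary edges touching $A$. Given one candidate, at most $u_Aq^{I-I(A)}N^{c-|A|}$ candidates share its triples on $A$. Hence
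\[
\Delta\leq u\xi^2\sum_{A\neq\emptyset}u_A\,q^{2|A|-I(A)}\nu^{-|A|}.
\]
To compute $2|A|-I(A)$, split $A$ into maximal horizontal runs, and also into maximal vertical runs. Each run contributes its length minus the number of interior edges in its row or column that touch it. This is $1$ if the run is an entire row or column, $0$ if it reaches exactly one end, and $-1$ if it reaches neither. At most $2|A|/k$ runs contribute $1$. There are three cases.
\begin{itemize}
\item If $A$ contains a corner cell, then $u_A\leq L$ and $2|A|-I(A)\leq2|A|/k$.
\item If $A$ contains a boundary cell but no corner cell, then $u_A\leq Lq$. Some run along the boundary reaches neither end, so $2|A|-I(A)\leq2|A|/k-1$.
\item If $A$ contains no boundary cell, then $u_A\leq Lq^2$ and $2|A|-I(A)\leq-2$.
\end{itemize}
In each case the term of $A$ is at most $Ly^{|A|}$, where $y=q^{2/k}/\nu\leq\theta^{1/4}/\nu$. As $cy=o(1)$, the sum is at most $L((1+y)^c-1)\leq2Lcy=\tO(\theta^{-1/4})$. Therefore $\mathbb P(Z=0)\leq\exp(-u\theta^{1/5})$.

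There are at most $q^{8ku}(2N+1)^{4k^2u}=\exp(\tO(u))$ choices of $\mathcal F$ and the forbidden tags. Summing over these, over $u$, and over the $\tO(1)$ shapes and rounds proves $(*)$.
\end{proof}

The next lemma lets us join separate parts of a puzzle by bricks. An \emph{item} is a rectangle with sides at most $K$, and the \emph{padded area} of an $a\times b$ item is $(a+2k)(b+2k)$.

\begin{lemma}\label{lemma:mortar}
There is an absolute constant $c_0$ with the following property. Let $\mathcal R$ be a rectangle of width $n$ and height at most $n$. Consider a collection of items, of at most two shapes, whose total padded area is at most $\operatorname{area}(\mathcal R)-c_0nK$. Then the items can be placed in $\mathcal R$, and the rest of $\mathcal R$, called the \emph{mortar}, can be cut into bricks, so that the following holds.

Suppose that types are prescribed along the boundaries of $\mathcal R$ and of the items, each type at most $Lq$ times, and that the mortar has area at most $Lq^2$, where $L\geq\theta$. Give each unit edge between two bricks an independent uniform type on one side and its complement on the other. Then, with high probability, the bricks form a family of requests of load $O(L)$.
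\end{lemma}
\begin{proof}
Surround each item by a border of width $k$. Place the bordered items side by side on horizontal shelves, with one shape per shelf, and start a new shelf whenever fewer than $k$ columns would be left free. Apart from the last shelf of each shape, every shelf wastes $O(K)$ columns. So the total waste is $O(nK)$, and at least $k$ rows remain free at the top if $c_0$ is large. Each border splits cyclically into four rectangles of width $k$ and length greater than $k$. Thus the mortar is a union of rectangles with both sides at least $k$, and any such rectangle can be cut into bricks.

The expected number of occurrences of a type is $O(Lq)$. The items are separated from each other and from the boundary of $\mathcal R$. Hence, except at the four corners of $\mathcal R$, every corner of a brick has at least one random side. A corner with two random sides shows a given pair $(a,b)$ with probability $q^{-2}$. A corner with one random side shows it with probability at most $q^{-1}$, and can do so only if its other side is $a$ or $b$. The expected number of corners showing $(a,b)$ is therefore $O(L)$. Each corner shares a random edge with at most two others, so the corners split into three classes, each consisting of independent corners. Chernoff's bound completes the proof.
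\end{proof}

\section{The absorber}\label{sec:absorb}

Put
\[
\tau=\lceil N\theta^{-4}\rceil,\qquad\sigma=|P_0|-\tau.
\]
By \eqref{eq:regular}, $\sigma>0$. We will use exactly $\tau$ pieces of the reserve as mortar, and the other $\sigma$ must be absorbed. The absorber occupies a \emph{strip} consisting of the bottom $h$ rows of the square. Three sides of the strip are prescribed by the frame, and we prescribe type $1$ all along its top side.

\begin{proposition}\label{prop:absorber}
With high probability we can find, in time $n^{O(k)}$, an integer $h=o(n)$ and a set $\mathcal A\subseteq P_1\cup P_2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|\mathcal A|=nh-\sigma$, and $\chi(\mathcal A)$ equals the charge of the boundary of the strip.
\item For every $X\subseteq P_0$ with $|X|=\sigma$ and $\chi(X)=0$, the pieces of $\mathcal A\cup X$ can be assembled, in polynomial time, into the strip with its prescribed boundary.
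\end{enumerate}
\end{proposition}

We will build many small gadgets, each of which can accept any set of its candidate pieces that has the right size and charge. The set $X$ has the right size and charge only globally, so we first need a way to even these out between gadgets.

A \emph{network} consists of nodes and directed links, where each link joins two distinct nodes. A node holds a charge in $\Lambda$ and an integer, its \emph{area}. Each link may be \emph{activated} once. Activating an \emph{area link} moves one unit of area from its tail to its head. Activating a \emph{charge link} with label $(a,b)\in[q]^2$ moves the charge $\chi(a)-\chi(b)$ from its tail to its head.

\begin{lemma}\label{lemma:network}
Assume \eqref{eq:regular}. In polynomial time we can construct a network with $\tO(q^2)$ nodes, a \emph{home} node for each piece of $P_0$, and integers $\sigma_g$ for the nodes $g$, such that the following hold.
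\begin{enumerate}[label=(\alph*)]
\item Each node is the home of $O(\mu_0)$ pieces and an end of $\tO(\mu_0)$ links. Each type occurs in $\tO(\mu_0q)$ labels.
\item Each $\sigma_g$ lies between $0$ and the number of pieces with home $g$, and $\sum_g\sigma_g=\sigma$.
\item Let $X\subseteq P_0$ satisfy $|X|=\sigma$ and $\chi(X)=0$. Let each node start with the charge and the number of those pieces of $X$ whose home it is. Then we can, in polynomial time, activate links so that every node $g$ ends with charge $0$ and area $\sigma_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\{0,1\}^d$, where $q\leq2^d<2q$. Identify $[q]$ with a subset of $V$, and let the other vertices stand for distinct types. Then $\chi(v)$ is defined for all $v\in V$, and each type is represented by at most two vertices. Orient each edge $e$ of the hypercube arbitrarily, from $e^-$ to $e^+$, and put $\chi(e)=\chi(e^+)-\chi(e^-)$.

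For each $p\in P_0$, consider the two corners $\kappa_0(p)$ and $\kappa_2(p)$, which partition its sides. A corner $(a,b)$ has two \emph{routes}: the canonical path from $\bar a$ to $b$, and the canonical path from $\bar b$ to $a$. Along either route the charges $\pm\chi(e)$, signed according to the direction of traversal, sum to $\chi(a)+\chi(b)$. By \eqref{eq:regular}, each canonical path is used by $O(\mu_0)$ routes. So there is an integer $B=\Theta(\mu_0)$ such that each edge lies on at most $2^dB$ routes.

Take $\lceil|P_0|/B\rceil$ nodes as homes, each for at most $B$ pieces. Add a node $(e,z)$ for every edge $e$ and $z\in V$, and a node $(v,z)$ for all $v,z\in V$. Add further nodes until their total number is a power of two, and choose any $\sigma_g$ satisfying (b). There are four groups of links.
\begin{enumerate}[label=(\arabic*)]
\item For each edge $e$, distribute the routes through $e$ among the nodes $(e,z)$, at most $B$ to each. For each such route add a link from the home of its piece to this node, moving the corresponding charge $\pm\chi(e)$.
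\item For each $e$ and all adjacent $z,z'\in V$, join $(e,z)$ and $(e,z')$ by $2B$ links in each direction, each moving $\chi(e)$.
\item For each $e$, each $z\in V$ and each end $v$ of $e$, join $(e,z)$ and $(v,z)$ by $B$ links in each direction, each moving $\chi(v)-\chi(z)$.
\item Identify the set of all nodes with the vertex set of another hypercube, and join adjacent nodes by $B$ area links in each direction.
\end{enumerate}
Every node is an end of $O(dB)$ links, and every vertex of $V$ is involved in the labels of $O(d^22^dB)$ links. This gives (a).

Now let $X$ be as in (c). As $\chi(X)=0$, its sides split into complementary pairs. These pairs link the chosen corners of the pieces of $X$ into cycles. Traverse each cycle. When a corner is entered through a side of type $a$ and left through a side of type $b$, select its route from $\bar a$ to $b$. The next corner is entered through a side of type $\bar b$, so its route starts at $b$. Thus the selected routes form closed walks. Let $f(e)$ be the signed number of times they traverse $e$. Then $f$ is an integer circulation with $|f|\leq2^dB$.

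Activate the links in group (1) that belong to selected routes. Every home now has charge zero, and the node $(e,z)$ has charge $f'_z(e)\chi(e)$, for integers with $|f'_z(e)|\leq B$ and $\sum_zf'_z(e)=f(e)$.

An integer circulation bounded by an even number $2m$ is a sum of two integer circulations bounded by $m$. Indeed, the edges where it is odd form a subgraph with even degrees, which carries a circulation with values $\pm1$, and we can add or subtract this and divide by two. After $d$ such halvings we have
\[
f=\sum_{z\in V}f_z,
\]
where each $f_z$ is an integer circulation with $|f_z|\leq B$. For a fixed $e$, the numbers $f_z(e)-f'_z(e)$ sum to zero and are at most $2B$ in absolute value. By Lemma \ref{lemma:flow}, the links in group (2) can change the charge of every node $(e,z)$ to $f_z(e)\chi(e)$.

Using group (3), let $(e,z)$ send $f_z(e)(\chi(e^+)-\chi(z))$ to $(e^+,z)$ and $-f_z(e)(\chi(e^-)-\chi(z))$ to $(e^-,z)$. Negative multiples are sent by activating links in the opposite direction. This leaves $(e,z)$ with charge zero. The node $(v,z)$ receives $\chi(v)-\chi(z)$ times the net inflow of $f_z$ at $v$, which is zero. So all charges now vanish.

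Finally, the area of each node $g$ differs from $\sigma_g$ by at most $B$, and these differences sum to zero. By Lemma \ref{lemma:flow} they can be corrected using group (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorber}]
We realize the links by sets of pieces and the nodes by gadgets.

\medskip\noindent\textbf{Step 1: Tokens.}
Call a request \emph{neutral} if the types along its left and bottom sides are chosen independently and uniformly, and each is repeated in complemented form on the directly opposite edge. Each link gets two requests, one \emph{plain} and one \emph{special}, with all choices independent. The plain request is a neutral brick with $k+2$ columns and $k$ rows. For an area link, the special request is a neutral $(k+1)\times(k+1)$ brick. For a charge link with label $(a,b)$ it is formed like a plain request, except that the two ends of its second row get the types $a$ and $\bar b$.

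There are $\tO(\mu_0q^2)$ requests, and each corner shows a uniformly random pair. By Lemma \ref{lemma:network}(a) and Chernoff's bound, the load is $\tO(\mu_0)\leq\mu_1\theta^{-1/2}$ with high probability. Fill these requests from $P_1$ by Lemma \ref{lemma:fill}, and then take the fillings apart. We call the resulting sets of pieces \emph{tokens}.

A plain token has charge zero. The special token of an area link has charge zero and one piece more than a plain token. The special token of a charge link has the same size as a plain token, and charge $\chi(a)-\chi(b)$. In the \emph{resting state}, each special token lies at the tail of its link and each plain token at the head. Swapping the two tokens has precisely the effect of activating the link.

For a node $g$, let $R_g$ be the set of pieces in the tokens that lie at $g$ in the resting state. Let $U_g$ consist of the pieces with home $g$, together with both tokens of every link at $g$. Put $s_g=|R_g|+\sigma_g$. Then $s_g\leq|U_g|=\tO(\mu_0)$. By Lemma \ref{lemma:network}(c), for any $X$ as in the proposition we can partition $X$ and the token pieces into sets $Y_g$ satisfying
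\begin{equation}\label{eq:local}
Y_g\subseteq U_g,\qquad|Y_g|=s_g,\qquad\chi(Y_g)=\chi(R_g).
\end{equation}

\medskip\noindent\textbf{Step 2: Gadgets.}
We describe regions by the coordinates of their cells. An \emph{arm} is a request on the brick $[1,k+1]\times[1,k]$, and its \emph{tip} is the top edge of the cell $(k+1,k)$. A \emph{pattern} prescribes all boundary types of an arm except at the tip.

Each node $g$ gets two random patterns, independently of each other and of the other nodes. In the \emph{first pattern}, the left, bottom and top types are independent and uniform, and the right side of the cell $(k+1,j)$ is complementary to the top side of the cell $(j,k)$, for $1\leq j\leq k$. In the \emph{second pattern} all types are independent and uniform.

Arms are placed in two kinds of \emph{slots}.
\begin{itemize}
\item A \emph{pinwheel} is the square $[1,2k+1]^2$. Apart from its central cell, it is tiled by an arm and the three rotations of this arm about the center. Any four arms with the first pattern fit together in these positions, and their tips face the central cell.
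\item A \emph{double slot} is the rectangle $[1,2k+1]\times[1,2k]$. It holds an arm at $[1,k+1]\times[1,k]$, and an arm rotated by $180^\circ$ at $[k+1,2k+1]\times[k+1,2k]$. These two arms touch only at their tips. The rest of the slot consists of two $k\times k$ squares, the \emph{fillers}. A double slot is \emph{mixed} if it is meant for one arm of each pattern, and \emph{pure} if it is meant for two arms of the second pattern. Each filler is a request, with the types dictated by the patterns along the arms, and with new independent uniform types elsewhere.
\end{itemize}
The types on the boundary of a slot do not depend on which arms of the appropriate patterns it holds.

The gadget of $g$ has the following arms. For each side, of type $a$ say, of each piece in $U_g$, there is an arm with the first pattern and tip $\bar a$, and an arm with the second pattern and tip $a$. For each side, of type $a$, of each piece in $R_g$, there is an additional arm with the second pattern and tip $\bar a$. The gadget has $s_g$ pinwheels, $4(|U_g|-s_g)$ mixed slots and $2(s_g+|R_g|)$ pure slots. This is exactly enough room for its arms.

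Suppose that $Y_g$ satisfies \eqref{eq:local}. Put each piece of $Y_g$ at the center of a pinwheel, surrounded by its four arms with the first pattern. For each side of a piece in $U_g\setminus Y_g$, put its two arms together in a mixed slot. There remain $4(s_g+|R_g|)$ arms, all with the second pattern. Their tips have total charge $\chi(Y_g)-\chi(R_g)=0$, so they split into complementary pairs, which we put in the pure slots. Thus, once the arms and fillers have been filled, they and the pieces of $Y_g$ tile the slots of $g$ feasibly.

\medskip\noindent\textbf{Step 3: Building the strip.}
We first bound the load of the arms and fillers. Each gadget has $\tO(\mu_0)$ of them, and there are $\tO(\mu_0q^2)$ in total. Each piece of $P_0\cup P_1$ belongs to at most two of the sets $U_g$. So by \eqref{eq:regular}, each type occurs at $O(\mu_1q)$ tips. All other prescribed types are uniformly distributed.

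Every corner of an arm shows either two independent uniform types, or a tip and a uniform type. Every corner of a filler shows two independent uniform types. For the filler corner that touches both arms, this is because it meets the right side of one arm and the top side of the other. These are independent, since at least one of the two arms has the second pattern.

Hence the expected number of occurrences of a type is $O(\mu_1q)$, and that of a corner pair is $O(\mu_1)$. Different gadgets contribute independently, and each contributes $\tO(\mu_0)\leq\mu_1/\ln^2n$. By Chernoff's bound, the load is $O(\mu_1)$ with high probability.

Now regard the slots as items. Their total padded area is $\tO(\mu_0q^2)$, and $nK\leq N\theta^{-10}$. So Lemma \ref{lemma:mortar} places them in a strip of area $nh=\tO(\mu_0q^2)=o(N)$. The boundary of the strip has length $O(n)=O(\mu_1q)$, so the lemma applies with $L=O(\mu_1)$. With high probability the arms, fillers and mortar together have load $O(\mu_1)\leq\mu_2\theta^{-1/2}$. Fill them from $P_2$ by Lemma \ref{lemma:fill}.

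Let $\mathcal A$ consist of the pieces in these fillings and in the tokens. Property (b) follows from Steps 1 and 2. The fillings from $P_2$ cover the whole strip except for the $\sum_gs_g=\sum_g|R_g|+\sigma$ centers of pinwheels. The sets $R_g$ partition the token pieces, so $|\mathcal A|=nh-\sigma$.

To find the charge, put the arms into positions for their patterns in any way, and leave the centers empty. All sides cancel in pairs, except for the tips and the boundary of the strip. The tips of the gadget $g$ have total charge $-\chi(R_g)$, so the tips cancel against the tokens. This proves (a).
\end{proof}

\section{Packing the remaining pieces}\label{sec:pack}

Let $T$ be the set of pieces outside $P_0\cup\mathcal A$. A \emph{patch} is a feasible placement of pieces on a $K\times K$ square.

\begin{proposition}\label{prop:pack}
With high probability we can, in polynomial time, assemble all but $O(N\theta^{-5})$ pieces of $T$ into disjoint patches, in such a way that each type occurs $O(\lambda q\theta^{-5})$ times among the exposed sides of the patches and the sides of the leftover pieces.
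\end{proposition}

The absorber is much larger than the reserve, and we have little control over which corners it has used up. The resulting irregularity in $T$ is far greater than the error allowed in the proposition. We remove it by rotating pieces.

For a piece $p$, let $\delta_j(p)\in\R^{[q]\times[q]}$ be the indicator of the pair $\kappa_j(p)$, and let
\[
v(p)=\delta_0(p)-\delta_1(p)+\delta_2(p)-\delta_3(p).
\]
The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ below are taken entrywise.

\begin{lemma}\label{lemma:tune}
With high probability the following holds. For every $r\in\R^{[q]\times[q]}$ whose row and column sums vanish and which satisfies $\|r\|_\infty\leq\lambda/40$, there is an $x\in[-1,1]^{P_3}$ with
\[
\Big\|\,r-\frac14\sum_{p\in P_3}x_pv(p)\Big\|_\infty\leq\sqrt\lambda\ln n.
\]
\end{lemma}
\begin{proof}
We use only the black pieces $t_1,\dots,t_w$ of $P_3$. With high probability $w\geq N/10$, and given $w$ these pieces are independent and uniform.

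Let $t$ be a uniform piece and $r$ as in the statement. Since the row and column sums vanish, the conditional expectation of $r(\kappa_0(t))$ given $\kappa_j(t)$ is zero for $j\neq0$. Hence $\E[r(\kappa_0(t))v(t)]=q^{-2}r$. In other words, $4r=w\,\E[\psi(t)v(t)]$, where $\psi(t)=4q^2r(\kappa_0(t))/w$ satisfies $|\psi|\leq1$. By the minimax theorem,
\begin{align*}
\min_{x\in[-1,1]^w}\Big\|4r-\sum_ix_iv(t_i)\Big\|_\infty
&=\max_{\|f\|_1\leq1}\Big(\langle f,4r\rangle-\sum_i|\langle f,v(t_i)\rangle|\Big)\\
&\leq\max_{\|f\|_1\leq1}\sum_i\Big(\E|\langle f,v(t)\rangle|-|\langle f,v(t_i)\rangle|\Big)=:Z.
\end{align*}
The variable $Z$ is non-negative and does not depend on $r$. Let $\epsilon_i$ be independent uniform signs. Symmetrization, followed by the contraction principle for the $1$-Lipschitz function $|\cdot|$ (see \cite[Chapter 11]{BLM}), gives
\[
\E Z\leq2\,\E\max_{\|f\|_1\leq1}\sum_i\epsilon_i|\langle f,v(t_i)\rangle|\leq2\,\E\Big\|\sum_i\epsilon_iv(t_i)\Big\|_\infty.
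\]
Each of the $q^2$ entries of the last sum is a sum of independent, bounded, centered variables with total variance $O(\lambda)$. By Bernstein's inequality, $\E Z=O(\sqrt{\lambda\ln n})$, and Markov's inequality finishes the proof.
\end{proof}

Let $\pi_0$ be the distribution of the type of a uniformly chosen side of a uniformly chosen piece of $T$, and put
\[
H=\frac14\sum_{p\in T}\sum_{j\in\Z_4}\delta_j(p).
\]
The row sums and the column sums of $H$ are both given by $|T|\pi_0$. All pieces outside $T$ lie in $P_0\cup P_1\cup P_2$, so by \eqref{eq:regular} every entry of $H$ is $(1+O(1/\theta))\lambda$. Consequently $|T|=(1+O(1/\theta))N$ and $\pi_0(a)=(1+O(1/\theta))/q$. Lemma \ref{lemma:tune} therefore applies to
\[
r=|T|\,\pi_0\otimes\pi_0-H.
\]
We find a suitable $x$ by linear programming, and set $x_p=0$ for $p\notin P_3$.

The distribution $\pi_0$ is almost invariant under complementation. Indeed, the number of sides of type $a$ minus the number of type $\bar a$ is determined by the charge. This difference is $O(n)=O(q\sqrt\lambda)$ for the whole box, since the frame is admissible, and also for $\mathcal A$, by Proposition \ref{prop:absorber}(a). For $P_0$ it is $\tO(q\sqrt\lambda)$ by \eqref{eq:regular}. So the invariant distribution $\pi(a)=\frac12(\pi_0(a)+\pi_0(\bar a))$ satisfies $\pi(a)=(1+\tO(\lambda^{-1/2}))\pi_0(a)$, and we obtain
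\begin{equation}\label{eq:product}
\Big\|H+\frac14\sum_{p\in T}x_pv(p)-|T|\,\pi\otimes\pi\Big\|_\infty=\tO(\sqrt\lambda).
\end{equation}

Independently for each $p\in T$, choose $j\in\Z_4$ with probability $(1+(-1)^jx_p)/4$, and rotate $p$ so that $\kappa_j(p)$ becomes its upper right corner. Also assign $p$ to a uniformly random cell $s\in[K]^2$. Let $G_s$ be the bipartite multigraph between two copies of $[q]^2$ in which each piece assigned to $s$ is an edge. If the rotated piece is $(p_0,p_1,p_2,p_3)$, this edge joins its \emph{input} $(\bar p_2,\bar p_3)$ to its \emph{output} $(p_0,p_1)$.

Put $D=\lambda/K^2=\Theta(\theta^{20})$. The expected counts of the upper right corners, and also of the lower left corners, are given by $H+\frac14\sum_px_pv(p)$. By \eqref{eq:product}, the invariance of $\pi$ and Chernoff's bound, with high probability every vertex $(a,b)$ on either side of every $G_s$ has degree
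\begin{equation}\label{eq:degree}
|T|K^{-2}\pi(a)\pi(b)+\tO(\sqrt D)=(1+o(1))D.
\end{equation}

We will build $M=\lfloor(1-\theta^{-5})|T|/K^2\rfloor$ patches. A \emph{profile} is a function $\rho$ from $[q]^2$ to the non-negative integers with sum $M$. It is \emph{typical} if
\[
|\rho(a,b)-M\pi(a)\pi(b)|\leq\sqrt D\ln n\qquad\text{for all }a,b.
\]

\begin{lemma}\label{lemma:factor}
With high probability, for every cell $s$ and every typical profile $\rho$, the graph $G_s$ has a subgraph whose degrees on each of the two sides are given by $\rho$. It can be found in polynomial time.
\end{lemma}
\begin{proof}
We first show that $G_s$ is $\Omega(D)$-expanding. The pieces of $P_4$ all lie in $T$, and their rotations and cells are uniform and independent of the box. So, with high probability, the black ones contribute $\Omega(Dq^2)$ edges to $G_s$, and these edges are independent and uniform. Let $S$ be a set of at most $q^2$ vertices, with $s_1$ on one side and $s_2$ on the other. A uniform edge has exactly one end in $S$ with probability
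\[
\frac{|S|q^2-2s_1s_2}{q^4}\geq\frac{|S|}{2q^2}.
\]
By the binomial lower tail, $\Omega(D|S|)$ edges leave $S$ except with probability $\exp(-\Omega(D|S|))$. There are at most $(2q^2)^{|S|}$ sets of each size, so a union bound over $S$ and $s$ proves the expansion.

Give each edge of $G_s$ the weight $M/|E(G_s)|$, which by \eqref{eq:degree} equals $1-\theta^{-5}+\tO(\theta^{-10})$. The weighted degrees then differ from $\rho$ by $\tO(\sqrt D)=o(D\theta^{-5})$, and these differences sum to zero on each side. Regard a change in the weight of an edge as a flow from its input to its output. By Lemma \ref{lemma:flow}, we can make the weighted degrees exactly $\rho$ by changing each weight by at most $\theta^{-5}/2$. The new weights lie in $[0,1]$. By the integrality of maximum flows, the same degrees are achieved by weights in $\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
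Fix graphs $G_s$ that satisfy \eqref{eq:degree} and Lemma \ref{lemma:factor}. We grow all $M$ patches simultaneously, visiting the cells of $[K]^2$ row by row from the lower left. Each patch has a \emph{label} in $[q]$ for each of its rows and columns. Initially all $2KM$ labels are independent with law $\pi$. Later, a label records the type currently exposed at the right end of that row, or at the top of that column.

When we visit a cell $s$, each patch presents an \emph{input}, namely the pair of labels of the row and the column of $s$. Let $\rho$ be the profile that counts these inputs. If $\rho$ is not typical, we declare failure and leave the labels unchanged. Otherwise, take the subgraph $F$ of $G_s$ given by Lemma \ref{lemma:factor}, chosen as a function of $G_s$ and $\rho$ alone. Distribute its $M$ pieces among the patches uniformly at random, subject to each patch receiving a piece with the input it presents. Place these pieces at $s$, and replace the two labels of each patch by the output of its new piece. By the definition of inputs, each new piece fits its left and lower neighbors.

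We claim that the labels remain independent with law $\pi$ after every step. Suppose that this holds before the visit to $s$, and condition on $\rho$ and on all labels other than the inputs. The sequence of $M$ inputs is then uniform among the sequences with profile $\rho$. If $\rho$ is not typical, nothing changes. If it is typical, each such sequence is compatible with exactly $\prod_{a,b}\rho(a,b)!$ bijections from the patches to the edges of $F$, and each bijection is compatible with exactly one sequence. So the chosen bijection is uniform. Since the outputs of $F$ also have profile $\rho$, the sequence of outputs is uniform among the sequences with profile $\rho$. The joint law of the labels is therefore unchanged, which proves the claim.

By the claim and Chernoff's bound, with high probability all $K^2$ profiles are typical, so we obtain $M$ patches. Their right and top sides display the final labels, and their left and bottom sides display the complements of the initial labels. By Chernoff's bound again, each type is exposed $O(KM/q)=O(\lambda q\theta^{-5})$ times.

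Finally, by \eqref{eq:degree} and the choice of $M$, every vertex of $G_s$ meets $O(D\theta^{-5})$ unused edges. Hence $O(K^2q^2D\theta^{-5})=O(N\theta^{-5})$ pieces are left over, and each type occurs on $O(K^2qD\theta^{-5})=O(\lambda q\theta^{-5})$ of their sides.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part $(iii)$}\label{sec:final}

Build the absorber $\mathcal A$ by Proposition \ref{prop:absorber}, and pack $T$ by Proposition \ref{prop:pack}. Let $\mathcal R$ be the part of the square above the strip. Prescribe its boundary according to the frame on three sides, and with type $\bar1$ along the bottom. Since $N=|\mathcal A|+|P_0|+|T|$,
\[
\operatorname{area}(\mathcal R)=N-nh=N-|\mathcal A|-\sigma=|T|+\tau.
\]

Regard the patches and the leftover pieces of $T$ as items, of shapes $K\times K$ and $1\times1$. Their total padded area is
\[
|T|+O(Nk/K)+O(k^2N\theta^{-5})=|T|+\tO(N\theta^{-5}).
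\]
As $\tau\geq N\theta^{-4}$ and $nK\leq N\theta^{-10}$, Lemma \ref{lemma:mortar} places them in $\mathcal R$. The mortar has area exactly $\tau$. Each type is prescribed $O(\lambda q\theta^{-5})+O(n)=O(\lambda q\theta^{-5})$ times along the items and the boundary of $\mathcal R$. So, with high probability, the mortar is a family of requests of load
\[
O(\lambda\theta^{-4})\leq\mu_0\theta^{-1/2}.
\]
Fill it from the reserve by Lemma \ref{lemma:fill}. We now have a feasible placement on all of $\mathcal R$ that displays the prescribed boundary. It uses every piece of $T$ and exactly $\tau$ pieces of $P_0$.

Let $X$ be the rest of $P_0$, so that $|X|=\sigma$. The pieces in $\mathcal R$ have the charge of the boundary of $\mathcal R$, and by Proposition \ref{prop:absorber}(a) the pieces of $\mathcal A$ have the charge of the boundary of the strip. These two boundaries cancel along their common side. Their charges therefore add up to the charge of the frame, which is that of the whole box. Hence $\chi(X)=0$.

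By Proposition \ref{prop:absorber}(b), the pieces of $\mathcal A\cup X$ can be assembled into the strip. This gives a solution with the required frame. The three applications of Lemma \ref{lemma:fill} take time $n^{O(k)}$, and all other steps take polynomial time. Since $k=O(\ln n/\ln(n/q))$, the proof is complete. \qed

\end{document}
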